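\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Sph{\mathbb{S}^{n-1}}
\newcommand\LL{\mathcal{L}}
\newcommand\RR{\mathcal{R}}
\newcommand\NN{\mathcal{N}}
\newcommand\DD{\mathcal{D}}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[A short proof of uniform resolvent estimates]
{A short proof of the uniform resolvent estimates for an inverse-square potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the weighted resolvent estimates of Mizutani, Zhang
and Zheng for $\LL_V=-\Delta+V_0(\theta)r^{-2}$ on $\R^n$, $n\geq3$. It consists of
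one differential inequality on the half-line and the classical Hardy inequality. The
proof gives an explicit constant and reaches the optimal range of weights, which for
strongly attractive potentials is larger than theirs. The uniform Sobolev and
inhomogeneous Strichartz estimates extend accordingly.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns weighted resolvent bounds, uniform in the spectral parameter, for
\begin{equation}\label{ope}
\LL_V=-\Delta+V(x),\qquad V(x)=V_0(\theta)r^{-2},\qquad r=|x|,\quad \theta=x/|x|,
\end{equation}
on $L^2(\R^n)$, $n\geq3$. We assume throughout that $V_0\in L^\infty(\Sph)$ is real
and that the lowest eigenvalue of
\[
P=-\Delta_\theta+V_0(\theta)+(n-2)^2/4\quad\text{on } L^2(\Sph)
\]
is $\nu_0^2$ with $\nu_0>0$. Hardy's inequality
$\frac{n-2}2\|r^{-1}u\|_{L^2}\leq\|\partial_ru\|_{L^2}$ shows that the form
$\int(|\nabla u|^2+V|u|^2)\,dx$ is at least $\nu_0^2\|r^{-1}u\|_{L^2}^2$, and hence is
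comparable to $\|\nabla u\|_{L^2}^2$. As usual, $\LL_V$ is the self-adjoint operator
defined by this form on $H^1(\R^n)$, that is, the Friedrichs extension.

Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST} used a multiplier to show that
$r^{-1}(\LL_V-\sigma)^{-1}r^{-1}$ is bounded on $L^2$ uniformly in $\sigma$. For other
potentials, weights and operators, see \cite{BVZ,BM,MY}. Applications to non-dual
Lebesgue exponents call for two different weights. Mizutani, Zhang and Zheng
\cite[Theorem 1.1]{MZZ} proved, for $V_0\in\mathcal C^1(\Sph)$, that
\begin{equation}\label{MZZ}
\sup_{\sigma\notin[0,\infty)}\|r^{-\alpha}(\LL_V-\sigma)^{-1}r^{\alpha-2}f\|_{L^2}
\leq C\|f\|_{L^2},\qquad f\in\mathcal C_0^\infty(\R^n),
\end{equation}
whenever
\begin{equation}\label{mu0}
|\alpha-1|<\mu_0:=
\begin{cases}
1/2,&\nu_0\geq1/2,\\
\nu_0^2/(1-2\nu_0^2),&0<\nu_0<1/2.
\end{cases}
\end{equation}
A two-dimensional magnetic analogue is in \cite{GWZZ}. Our aim is a short proof of
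\eqref{MZZ}. It yields the following stronger statement, in which
\[
\mu=\min\{\nu_0,1/2\}.
\]

\begin{theorem}[Weighted resolvent estimates]\label{thm:res}
Let $|\alpha-1|<\mu$. For all $\sigma\in\C\setminus[0,\infty)$ and $F\in L^2(\R^n)$,
\begin{equation}\label{main}
\|r^{-\alpha}(\LL_V-\sigma)^{-1}F\|_{L^2}
\leq\frac1{\mu^2-(\alpha-1)^2}\,\|r^{2-\alpha}F\|_{L^2}.
\end{equation}
\end{theorem}

\begin{remark}
To obtain \eqref{MZZ}, take $F=r^{\alpha-2}f$, which is in $L^2$ since $\alpha>1/2$ and
$n\geq3$. The whole range \eqref{mu0} is covered: $\mu=\mu_0$ for $\nu_0\geq1/2$, and
\[
\mu-\mu_0=\frac{\nu_0(1-2\nu_0)(1+\nu_0)}{1-2\nu_0^2}>0\qquad\text{for }\nu_0<1/2.
\]
Proposition \ref{prop:sharp} below shows that the range $|\alpha-1|<\mu$ is optimal,
and that the constant in \eqref{main} is optimal when $\nu_0\leq1/2$.
\end{remark}

\begin{remark}
The proof in \cite{MZZ} splits into the cases $\nu_0>1/2$ and $\nu_0\leq1/2$ and rests
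on five lemmas. Three are Hardy-type inequalities, one of them with a weight depending
on $\sigma$. The other two give weighted a priori bounds for the solution and control
the errors from a cut-off. We keep the multiplier of \cite{BPST,MZZ}, and two changes
remove both the case distinction and these lemmas.

First, we move the attractive part of the potential to the right-hand side
\emph{before} using the multiplier. Every term containing $\sigma$ then has a good sign
and can be dropped, and the classical Hardy inequality absorbs the attractive part
without loss. Second, we use duality to reduce to $\alpha\leq1$, whereas \cite{MZZ}
reduces to $\alpha\geq1$. For $\alpha\leq1$, the quantity to be absorbed is finite
simply because the solution is in $H^1$.
\end{remark}

\begin{remark}
The multiplier estimate is a stationary version of the $r^p$-weighted estimate of
Dafermos and Rodnianski \cite{DR}, with $p=3-2\alpha$. For wave equations, the idea of
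absorbing a scale-critical term in that estimate by Hardy's inequality appears in the
work of Van de Moortel \cite{VdM1,VdM2} and Gajic \cite{Ga}.
\end{remark}

Two further theorems are deduced from \eqref{MZZ} in \cite{MZZ}. We record the forms
they take with Theorem \ref{thm:res}. The first extends to $\LL_V$ the inequalities of
Kenig, Ruiz and Sogge \cite{KRS} and Guti\'errez \cite{Gut}. With $\mu_0$ in place of
$\mu$, it is \cite[Theorem 1.2]{MZZ}.

\begin{theorem}[Uniform Sobolev inequality]\label{thm:sob}
Assume that
\begin{equation}\label{pq}
\tfrac2{n+1}\leq\tfrac1p-\tfrac1q\leq\tfrac2n,\qquad
\tfrac{2n}{n+2(1+\mu)}<p<\tfrac{2n}{n+1},\qquad
\tfrac{2n}{n-1}<q<\tfrac{2n}{n-2(1+\mu)}.
\end{equation}
Then, for $\sigma\in\C\setminus[0,\infty)$ and $f\in\mathcal C_0^\infty(\R^n)$,
\[
\|(\LL_V-\sigma)^{-1}f\|_{L^{q,2}}
\leq C|\sigma|^{\frac n2(\frac1p-\frac1q)-1}\|f\|_{L^{p,2}}.
\]
\end{theorem}

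The second carries a non-admissible Strichartz estimate over from $-\Delta$ to $\LL_V$.

\begin{theorem}[Inhomogeneous Strichartz estimate]\label{thm:str}
Let $|s-1|<\mu$. If the estimate
\begin{equation}\label{str}
\Big\|\int_0^te^{i(t-t')\LL_V}F(t')\,dt'\Big\|_{L^2(\R;L^{\frac{2n}{n-2s},2})}
\leq C\|F\|_{L^2(\R;L^{\frac{2n}{n+2(2-s)},2})}
\end{equation}
for $F\in\mathcal C_0^\infty(\R^{1+n})$ holds when $V=0$, then it holds for $\LL_V$.
\end{theorem}

\begin{remark}
By Foschi \cite{Fo}, Vilela \cite{Vi} and real interpolation, the free estimate holds
for $\frac n{2(n-1)}<s<\frac{3n-4}{2(n-1)}$. The proof of \cite[Theorem 1.3]{MZZ}
quotes it on the closed interval, and with the same input Theorem \ref{thm:str}
contains that theorem. We make no claim about the free estimate at the two endpoints.
\end{remark}

We close the introduction with notation. We put $\RR(\sigma)=(\LL_V-\sigma)^{-1}$ and
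$\RR_0(\sigma)=(-\Delta-\sigma)^{-1}$. A norm without a subscript is that of
$L^2((0,\infty),dr)$, and $L^{p,2}$ is the Lorentz space on $\R^n$. The functions in
$L^2(\R^n)$ with compact support in $\R^n\setminus\{0\}$ form the space $\DD$.
Constants implicit in $\lesssim$ depend neither on $\sigma$ nor on the functions
involved.

\section{The proof of the weighted resolvent estimate}

We first prove Theorem \ref{thm:res} and then, separately, its optimality.

\begin{proof}[\bf The proof of Theorem \ref{thm:res}]
Since $\RR(\sigma)$ is bounded on $L^2$, truncation and Fatou's lemma reduce us to
$F\in\DD$. For such $F$, the estimate \eqref{main} with a constant $C$ is equivalent to
\begin{equation}\label{dual}
|\langle\RR(\sigma)F,G\rangle|\leq C\|r^{2-\alpha}F\|_{L^2}\|r^\alpha G\|_{L^2},
\qquad F,G\in\DD.
\end{equation}
As $\RR(\sigma)^*=\RR(\bar\sigma)$, this statement is unchanged when $(\alpha,\sigma)$
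is replaced by $(2-\alpha,\bar\sigma)$. So we may assume $1-\mu<\alpha\leq1$.

Write $\sigma=-z^2$ with $\re z>0$, and let $u=\RR(\sigma)F\in H^1(\R^n)$. Take an
orthonormal basis $(Y_j)_{j\geq0}$ of $L^2(\Sph)$ with $PY_j=\nu_j^2Y_j$ and
$\nu_j\geq\nu_0$, and expand
\[
u=r^{-\frac{n-1}2}\sum_jv_j(r)Y_j(\theta),\qquad
F=r^{-\frac{n-1}2}\sum_jf_j(r)Y_j(\theta).
\]
Because $u$, $u/r$ and $\partial_ru$ are in $L^2(\R^n)$, the functions $v_j$, $v_j/r$
and $v_j'$ are in $L^2(0,\infty)$. In particular $\|r^{-\alpha}v_j\|<\infty$. The
equation $(\LL_V+z^2)u=F$ gives, in the sense of distributions on $(0,\infty)$,
\begin{equation}\label{ode}
-v_j''+\frac{\nu_j^2-\frac14}{r^2}v_j+z^2v_j=f_j.
\end{equation}
We rewrite this so that the potential on the left is nonnegative:
\begin{equation}\label{split}
-v_j''+\frac{\nu_j^2-\mu^2}{r^2}v_j+z^2v_j=h_j,\qquad
h_j:=f_j+\Big(\frac14-\mu^2\Big)\frac{v_j}{r^2}.
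\end{equation}
Both $rh_j$ and $r^2h_j$ are in $L^2(0,\infty)$. Hence the following lemma, proved in
Subsection \ref{sub:lemma}, applies.

\begin{lemma}\label{lem}
Let $\frac12<\alpha\leq1$, $c\geq0$ and $\re z>0$. Suppose that
$-v''+cr^{-2}v+z^2v=h$ on $(0,\infty)$, and that $v$, $v/r$, $v'$, $rh$ and $r^2h$ are
in $L^2(0,\infty)$. Then
\[
\Big(\frac14-(\alpha-1)^2\Big)\|r^{-\alpha}v\|\leq\|r^{2-\alpha}h\|.
\]
\end{lemma}

Since $\mu\leq\frac12$, the lemma and \eqref{split} give
\[
\Big(\frac14-(\alpha-1)^2\Big)\|r^{-\alpha}v_j\|
\leq\|r^{2-\alpha}f_j\|+\Big(\frac14-\mu^2\Big)\|r^{-\alpha}v_j\|.
\]
The last term is finite, so
$(\mu^2-(\alpha-1)^2)\|r^{-\alpha}v_j\|\leq\|r^{2-\alpha}f_j\|$. Squaring and summing
over $j$ proves \eqref{main}.
\end{proof}

\subsection{Proof of Lemma \ref{lem}}\label{sub:lemma}
Put $w=v'+zv\in L^2(0,\infty)$. As
$(\alpha-\frac12)(\frac32-\alpha)=\frac14-(\alpha-1)^2$, it suffices to prove
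\begin{align}
(\alpha-\tfrac12)\|r^{-\alpha}v\|&\leq\|r^{1-\alpha}w\|,\label{first}\\
(\tfrac32-\alpha)\|r^{1-\alpha}w\|&\leq\|r^{2-\alpha}h\|.\label{second}
\end{align}

The first of these is Hardy's inequality. Indeed, $v\in H^1(0,\infty)$ and
$v/r\in L^2$ force $v(0)=0$. Thus $v(r)=\int_0^re^{-z(r-\rho)}w(\rho)\,d\rho$, and
$|v(r)|\leq r\int_0^1|w(tr)|\,dt$. By Minkowski's inequality,
\[
\|r^{-\alpha}v\|\leq\int_0^1t^{\alpha-\frac32}\,dt\;\|r^{1-\alpha}w\|,
\]
which is \eqref{first}.

For \eqref{second}, note that $v$ and $w$ are locally absolutely continuous, with
\[
v'=w-zv,\qquad w'=zw+cr^{-2}v-h.
\]
Let $E=|w|^2-cr^{-2}|v|^2$. In its derivative the terms $\pm2cr^{-2}\re(v\bar w)$
cancel, leaving
\[
E'=2(\re z)\Big(|w|^2+c\frac{|v|^2}{r^2}\Big)+2c\frac{|v|^2}{r^3}-2\re(h\bar w)
\geq2c\frac{|v|^2}{r^3}-2|h||w|.
\]
Since $E\in L^1(0,\infty)$, there are $R_k\to\infty$ with $E(R_k)\to0$. Integrating over
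$(t,R_k)$ and letting $k\to\infty$, we find that for every $t>0$
\[
|w(t)|^2+2c\int_t^\infty\frac{|v|^2}{r^3}\,dr
\leq c\frac{|v(t)|^2}{t^2}+2\int_t^\infty|h||w|\,dr.
\]
Let $\beta=3-2\alpha\in[1,2)$. Multiply by $\beta t^{\beta-1}$ and integrate over $t>0$.
By Tonelli's theorem,
\[
\beta\|r^{1-\alpha}w\|^2+2c\|r^{-\alpha}v\|^2
\leq\beta c\|r^{-\alpha}v\|^2+2\int_0^\infty r^\beta|h||w|\,dr.
\]
The right side is finite, because $r^{-\alpha}\leq1+r^{-1}$ and $r^\beta\leq r+r^2$.
Hence $\|r^{1-\alpha}w\|<\infty$. As $\beta c\leq2c$, we may discard the two terms
containing $c$, and the Cauchy--Schwarz inequality gives
\[
\beta\|r^{1-\alpha}w\|^2\leq2\|r^{2-\alpha}h\|\,\|r^{1-\alpha}w\|.
\]
This yields \eqref{second}. The proof of Lemma \ref{lem}, and with it that of Theorem
\ref{thm:res}, is complete. \qed

\subsection{Optimality of the range and of the constant}

\begin{proposition}\label{prop:sharp}
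Let $\alpha\in\R$, and suppose that
$\|r^{-\alpha}\RR(\sigma)F\|_{L^2}\leq C\|r^{2-\alpha}F\|_{L^2}$ for all $F\in\DD$ and
$\sigma\in\C\setminus[0,\infty)$. Then $|\alpha-1|<\mu$ and
$C\geq(\nu_0^2-(\alpha-1)^2)^{-1}$.
\end{proposition}

\begin{proof}
We test the estimate on $F=(\LL_V+z^2)\big(r^{-\frac{n-1}2}v(r)Y_0(\theta)\big)$, with
$\sigma=-z^2$ and $\re z>0$, for two choices of $v$.

Let $\psi_z(r)=z^{\nu_0}\sqrt r\,K_{\nu_0}(zr)$, where $K_\nu$ is the modified Bessel
function. It solves \eqref{ode} for $j=0$ with zero right side. Recall
\cite[\S\S10.25, 10.30]{DLMF} that for $\nu>0$ and $\re\zeta\geq0$,
\[
K_\nu(\zeta)\sim\sqrt{\pi/(2\zeta)}\,e^{-\zeta}\quad(\zeta\to\infty),\qquad
K_\nu(\zeta)\sim2^{\nu-1}\Gamma(\nu)\zeta^{-\nu}\quad(\zeta\to0).
\]
Take $v=\chi\psi_z$, where $\chi$ is smooth, $\chi=0$ on $(0,1]$ and $\chi=1$ on
$[2,\infty)$. Then $v$ and $v'$ decay exponentially and $F$ is supported in
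$1\leq r\leq2$. So, uniformly in $z$,
\[
\int_2^\infty r^{-2\alpha}|\psi_z|^2\,dr\lesssim\|\psi_z\|_{\mathcal C^1([1,2])}^2.
\]
As $z\to i$ and as $z\downarrow0$, the function $\psi_z$ converges locally uniformly,
hence by the equation locally in $\mathcal C^1$. The first limit is $\psi_i$, whose
modulus tends to $\sqrt{\pi/2}$ at infinity. The second is a nonzero multiple of
$r^{1/2-\nu_0}$. Fatou's lemma gives $\alpha>\frac12$ and $\alpha>1-\nu_0$, that is,
$\alpha>1-\mu$. By the symmetry of \eqref{dual}, also $2-\alpha>1-\mu$.

Next take $v=r^{\alpha-1/2}\varphi(\epsilon\log r)$ with
$0\neq\varphi\in\mathcal C_0^\infty(\R)$, and let $z\downarrow0$. We obtain
\[
\|\varphi\|_{L^2(\R)}\leq C\big\|(\nu_0^2-(\alpha-1)^2)\varphi
-2(\alpha-1)\epsilon\varphi'-\epsilon^2\varphi''\big\|_{L^2(\R)}.
\]
Letting $\epsilon\downarrow0$ gives the lower bound for $C$.
\end{proof}

\section{The Sobolev and inhomogeneous Strichartz estimates}

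This section follows the perturbation method of \cite{BM,MZZ}, with Theorem
\ref{thm:res} as the only new input. For $|b|<n/2$ put $X_b=L^{\frac{2n}{n-2b},2}$.
H\"older's inequality in Lorentz spaces gives
\begin{equation}\label{holder}
\|r^{-s}g\|_{L^2}\lesssim\|g\|_{X_s},\qquad
\|Vg\|_{X_{s-2}}\lesssim\|r^{2-s}Vg\|_{L^2}\lesssim\|r^{-s}g\|_{L^2}
\end{equation}
for $\frac12<s<\frac32$.

We shall apply resolvent estimates to data $G=Vg$ with $g\in H^1$, which need not lie in
$L^2$. This is allowed. The truncations $G_k=\mathbf 1_{\{1/k<r<k\}}G\in\DD$ satisfy
$|G_k|\leq|G|$, and $G_k\to G$ in $H^{-1}$ by Hardy's inequality. The resolvents are
continuous from $H^{-1}$ to $H^1$, so the estimates pass to the limit by Fatou's lemma.

\subsection{The proof of Theorem \ref{thm:sob}}
The free estimate of \cite{KRS,Gut}, after real interpolation, states that
\begin{equation}\label{free}
\|\RR_0(\sigma)\|_{X_{-a}\to X_b}\lesssim|\sigma|^{\frac{a+b}2-1}
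\qquad\text{if }a,b>\tfrac12\text{ and }\tfrac{2n}{n+1}\leq a+b\leq2.
\end{equation}
Write $\frac1p=\frac12+\frac an$ and $\frac1q=\frac12-\frac bn$. Condition \eqref{pq}
says that $(a,b)$ is as in \eqref{free} and that $a,b<1+\mu$. We can therefore choose
$s\in[b,2-a]$ with $|s-1|<\mu$. Then \eqref{free} also applies to the pairs $(a,s)$ and
$(2-s,b)$, whose sums lie in $[a+b,2]$.

Let $g=\RR_0(\sigma)f$ and $\tilde g=g-\RR(\sigma)Vg$. Using the resolvent identity
twice, we have $\RR(\sigma)f=g-\RR_0(\sigma)V\tilde g$. By \eqref{holder} and Theorem
\ref{thm:res},
\[
\|V\tilde g\|_{X_{s-2}}\lesssim\|r^{-s}\tilde g\|_{L^2}\lesssim\|r^{-s}g\|_{L^2}
\lesssim\|g\|_{X_s}\lesssim|\sigma|^{\frac{a+s}2-1}\|f\|_{X_{-a}}.
\]
Consequently
\[
\|\RR(\sigma)f\|_{X_b}
\lesssim\|g\|_{X_b}+|\sigma|^{\frac{b-s}2}\|V\tilde g\|_{X_{s-2}}
\lesssim|\sigma|^{\frac{a+b}2-1}\|f\|_{X_{-a}},
\]
which is the claim. \qed

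\subsection{The proof of Theorem \ref{thm:str}}
Let $\NN G(t)=\int_0^te^{i(t-t')\LL_V}G(t')\,dt'$, and let $\NN_0$ be the same operator
for $V=0$. By time reversal and density, we may take
$F\in\mathcal C_0^\infty((0,\infty)\times\R^n)$. All functions below vanish for $t\leq0$.

We first use the standard argument of Kato smoothing theory; see \cite{Da}. For
$G\in L^2_tL^2_x$ and $\epsilon>0$, the Fourier transform in time of
$e^{-\epsilon t}\NN G$, at frequency $\lambda$, is $i\RR(\lambda-i\epsilon)$ applied to
that of $e^{-\epsilon t}G$. Theorem \ref{thm:res}, Plancherel's theorem and the limit
$\epsilon\downarrow0$ give
\begin{equation}\label{smooth}
\|r^{-s}\NN G\|_{L^2_tL^2_x}\lesssim\|r^{2-s}G\|_{L^2_tL^2_x}.
\end{equation}
Both \eqref{smooth} and the free case of \eqref{str} extend to $G=Vg$ with
$g\in\mathcal C(\R;H^1)$ and $r^{-s}g\in L^2_tL^2_x$. Indeed, the truncations $G_k$ are
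in $L^2_tL^2_x$ and tend to $G$ in $L^1_{\rm loc}(\R;H^{-1})$. So $\NN G_k\to\NN G$ and
$\NN_0G_k\to\NN_0G$ as distributions, and the norms are lower semicontinuous.

If $G$ is smooth in $t$ with values in $H^{-1}$, then $\NN G$ is the unique smooth
$H^1$-valued solution of $(\partial_t-i\LL_V)u=G$ that vanishes for $t\leq0$. On such
$G$ we therefore have $\NN=\NN_0+i\NN_0V\NN=\NN_0+i\NN V\NN_0$. Let $g=\NN_0F$ and
$\tilde g=g+i\NN Vg$, so that $\NN F=g+i\NN_0V\tilde g$. By \eqref{holder} and
\eqref{smooth},
\[
\|V\tilde g\|_{L^2_tX_{s-2}}\lesssim\|r^{-s}\tilde g\|_{L^2_tL^2_x}
\lesssim\|r^{-s}g\|_{L^2_tL^2_x}\lesssim\|g\|_{L^2_tX_s}.
\]
Two applications of the free estimate now give
$\|\NN F\|_{L^2_tX_s}\lesssim\|g\|_{L^2_tX_s}\lesssim\|F\|_{L^2_tX_{s-2}}$, which is
\eqref{str}. \qed

\end{document}
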